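\documentclass[11pt]{article}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmtwo}{Theorem 2}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}

\title{Large Chromatic Number Without Sparse Witnesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A recurring theme in graph coloring, going back to Erd\H{o}s and Hajnal, is whether a graph of huge chromatic number must contain a sparse subgraph of large chromatic number. The answer is now known to be negative when sparse means large girth or bounded maximum degree. The layered random graphs behind these results do not settle the question for bounded degeneracy, because their own degeneracy is bounded in terms of their chromatic number.

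We settle this case. For all $k$ and $d$, we construct a triangle-free graph $G$ of chromatic number greater than $k$ in which every subgraph with at most $d|V(G)|$ edges is $3$-colorable. In particular, every $d$-degenerate subgraph is $3$-colorable. The constant $3$ is optimal. With five colors in place of three, the graph can also have arbitrarily large girth and arbitrarily small independence ratio. The graphs are built from random samples of noisy hypercubes with widely separated noise rates. A sparse subgraph is colored by a coordinate cut, which is then repaired on the small set where it fails.
\end{abstract}

\section{Introduction}

A graph that is not $2$-colorable always contains a very sparse witness of this fact, namely an odd cycle. Sparse graphs of higher chromatic number exist as well. Recall that a graph is \emph{$d$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $d$. Up to a factor of two, the least such $d$ is the largest average degree of a subgraph. The classical constructions of Tutte and Zykov give triangle-free $d$-degenerate graphs of chromatic number $d+1$, and such graphs exist with any prescribed girth~\cite{KN99}. It is natural to ask whether examples of this kind are unavoidable:
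\begin{center}
\emph{Does huge chromatic number force a sparse subgraph of large chromatic number?}
\end{center}

The answer depends on the meaning of the word sparse. Erd\H{o}s and Hajnal~\cite{Erd69} conjectured that one can ask for large girth. This was recently disproved, and one cannot ask for bounded maximum degree either (see~\cite{NW26} for both results). The counterexamples come from the layered random graphs of Janzer, Steiner and Sudakov~\cite{JSS}. The degeneracy of those graphs is bounded by a function of their chromatic number, so in terms of average degree they are their own sparse witnesses. This leaves the following question, to which we know of no earlier answer:
\begin{center}
\emph{Given $r$, are there $k$ and $d$ such that every graph of chromatic number greater than $k$\\ has a $d$-degenerate subgraph of chromatic number greater than $r$?}
\end{center}

For $r\le2$ the answer is yes. We show that it is no for every $r\ge 3$.

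\begin{thm}\label{thm:main}
For all positive integers $k$ and $d$, there is a triangle-free graph $G$ with $\chi(G)>k$ in which every subgraph with at most $d|V(G)|$ edges is $3$-colorable. In particular, every $d$-degenerate subgraph of $G$ is $3$-colorable.
\end{thm}

Subgraphs need not be induced. The bound on the number of edges refers to the order of $G$, so it also allows subgraphs that are dense on a small part of $G$. The constant $3$ is best possible, since for $k,d\ge2$ the graph $G$ contains an odd cycle, and cycles are $2$-degenerate.

\paragraph{Small independence ratio.}
The graphs in Theorem~\ref{thm:main} have large independent sets. One might hope that a sparse witness exists when the chromatic number is large for the strongest reason, namely that the independence number $\alpha(G)$ is a small fraction of $|V(G)|$. Our second result rules this out, even for graphs of large girth. It also gives a negative answer to the version of the question for the fractional chromatic number $\chi_f$.

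\begin{thm}\label{thm:ratio}
For all positive integers $k$, $d$ and $g$, there is a graph $G$ of girth greater than $g$ with $\alpha(G)\le |V(G)|/k$ that has the following properties. Every subgraph with at most $d|V(G)|$ edges is $5$-colorable, and every $d$-degenerate subgraph $H$ satisfies $\chi_f(H)\le 2+1/d$.
\end{thm}

\paragraph{Related work on subgraphs of large chromatic number.}
R\"odl~\cite{Rod77} proved that huge chromatic number forces a triangle-free subgraph of large chromatic number. Janzer, Steiner and Sudakov~\cite{JSS}, building on Pyber, R\"odl and Szemer\'edi~\cite{PRS95}, constructed graphs of large fractional chromatic number with no $4$-regular subgraph. The closest result to ours is that there are graphs of large fractional chromatic number in which all subgraphs of \emph{maximum} degree at most $\Delta$ are $2$-degenerate, and hence $3$-colorable. See Nguyen and Walczak~\cite[Theorem~2.1]{NW26}, who explain how this leads, through arc graphs, to the disproof of the Erd\H{o}s--Hajnal conjecture.

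We use two ideas from these works. The first is to build a random graph at widely separated scales, and to analyze a vertex set at the scale determined by its size. The second is to pass to the arc graph, whose chromatic number was studied in~\cite{HE72,PR81}. For degeneracy a further mechanism is needed. A graph of huge chromatic number contains $d$-degenerate subgraphs of average degree at least $d$, so the subgraphs that we have to color need not be $2$-degenerate.

\paragraph{Related work on nearly bipartite graphs.}
Joining nearly antipodal points of a hypercube or a sphere gives graphs with small independence ratio in which a suitable random cut separates each edge with probability close to one~\cite{FR87,FLS04}. These graphs supply the further mechanism. We analyze them with the hypercontractive inequality of Bonami and Beckner~\cite{Bon70,Bec75}, and with Borell's reverse inequality~\cite{Bor82} in the form given by Mossel, O'Donnell, Regev, Steif and Sudakov~\cite{MORSS}.

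\paragraph{Open problems.}
We do not know whether five colors can be reduced to three in Theorem~\ref{thm:ratio}. It would also be interesting to determine, for fixed $k$, how quickly $d$ can grow with $|V(G)|$ in Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first outline the construction and establish three properties of a general random graph model. We then choose the parameters and color the sparse subgraphs.

\paragraph{The construction.}
The graph $G$ will be the arc graph of an acyclic digraph $\Gamma$.

\begin{defn}[Arc graph]
The \emph{arc graph} of a digraph $\Gamma$ is the undirected graph whose vertices are the arcs of $\Gamma$, with an edge between $uv$ and $vw$ for every directed path $u\to v\to w$.
\end{defn}

Each vertex of $\Gamma$ has a label in $\{0,1\}^m$, and adjacent vertices have nearly antipodal labels. Every coordinate gives a $2$-coloring of $G$, in which an arc is colored by that coordinate of the label of its head. For a sparse subgraph $H$ of $G$, some coordinate gets very few edges of $H$ wrong. We will enclose the errors in a set of vertices of $\Gamma$ that spans barely more arcs than vertices, and repair them there using one more color.

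\paragraph{Preliminaries.}
We write $e(U)$ for the number of edges, or arcs, with both ends in $U$. Degrees, cycles and proper colorings of a digraph refer to its underlying graph. We need the following standard facts.

\begin{lem}[see~\cite{HE72,PR81}]\label{lem:arc}
Let $G$ be the arc graph of an acyclic digraph $\Gamma$. Then $G$ is triangle-free and $\chi(\Gamma)\le 2^{\chi(G)}$.
\end{lem}
\begin{proof}
Since $\Gamma$ is acyclic, the arcs in a triangle of $G$ could be named $x,y,z$ so that $x$ ends where $y$ starts, $y$ ends where $z$ starts, and $x$ ends where $z$ starts. Then $y$ would be a loop.

Given a proper coloring of $G$, assign to each vertex of $\Gamma$ the set of colors on its outgoing arcs. The color of an arc $uv$ belongs to the set of $u$ and not to the set of $v$, so this assignment is a proper coloring of $\Gamma$.
\end{proof}

For $\eps\in(0,1/4]$, let $\mu_\eps$ be the following distribution on pairs $(a,b)\in\{0,1\}^m\times\{0,1\}^m$. The point $a$ is uniform, and independently for each coordinate $i$, we set $b_i=a_i$ with probability $\eps$ and $b_i=1-a_i$ otherwise. Call $(a,b)$ \emph{$\eps$-antipodal} if $a$ and $b$ agree in at most $2\eps m$ coordinates. By the Chernoff bound,
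\begin{equation}\label{eq:chernoff}
\Pr_{(a,b)\sim\mu_\eps}[(a,b)\text{ is not $\eps$-antipodal}]\le\exp(-\eps m/3).
\end{equation}

Let $\|f\|_p=(\E f^p)^{1/p}$ for a nonnegative function $f$ on the uniform cube. The complement of $b$ is a $(1-2\eps)$-correlated copy of $a$, so the two hypercontractive inequalities take the following form.

\begin{thm}[Hypercontractivity and reverse hypercontractivity~\cite{Bon70,Bec75,Bor82}]\label{thm:hyper}
For all nonnegative functions $f,h$ on $\{0,1\}^m$,
\[
\|f\|_{2\eps}\|h\|_{2\eps}\le\E_{(a,b)\sim\mu_\eps}[f(a)h(b)]\le\|f\|_{2-2\eps}\|h\|_{2-2\eps}.
\]
\end{thm}

The lower bound is Corollary~3.3 in~\cite{MORSS}, and the upper bound follows from Theorem~3.1 there and Cauchy--Schwarz. If $f$ takes values in $[0,1]$, then $f^{2-2\eps}\le f\le f^{2\eps}$. Hence, for $[0,1]$-valued $f,h$ and $\delta\in(0,1]$,
\begin{align}
\E f,\ \E h\ge\delta\quad&\Longrightarrow\quad\E_{\mu_\eps}[f(a)h(b)]\ge\delta^{1/\eps},\label{eq:lower}\\
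\E f,\ \E h\le\delta\quad&\Longrightarrow\quad\E_{\mu_\eps}[f(a)h(b)]\le\delta^{1/(1-\eps)}\le\delta^{1+\eps}.\label{eq:upper}
\end{align}

\paragraph{Sampling noisy hypercubes.}
Both theorems use the following model.

\begin{defn}[Template and sample]
A \emph{template} is a finite simple graph $P$, in which every node $x$ has a rational \emph{weight} $w_x\in(0,1]$, and every edge $xy$ has a \emph{noise rate} $\eps_{xy}\in(0,1/4]$ and a \emph{mass} $T_{xy}>0$.

Given integers $m$ and $M$, the \emph{sample} of $P$ is the following random graph. Its vertex set is a disjoint union of classes $V_x$ of size $w_xM$, one for each node $x$. Every vertex has a label in $\{0,1\}^m$, and within each class all labels occur equally often. For an edge $xy$ of $P$, and vertices $u\in V_x$ and $v\in V_y$ whose labels $a,b$ are $\eps_{xy}$-antipodal, set
\[
p_{uv}=T_{xy}M\cdot\frac{4^m\mu_{\eps_{xy}}(a,b)}{|V_x||V_y|}.
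\]
For all other pairs, set $p_{uv}=0$. Each pair $uv$ is an edge independently with probability $p_{uv}$.
\end{defn}

We always fix $P$ and $m$, and let $M\to\infty$ through values for which all the numbers $w_xM/2^m$ are integers. In particular, $p_{uv}=O(1/M)$. For $X\subseteq V_x$, let $f_X(a)$ be the fraction of the vertices of $V_x$ with label $a$ that lie in $X$, so that $\E f_X=|X|/|V_x|$. For an edge $xy$ of $P$ and sets $X\subseteq V_x$, $Y\subseteq V_y$, the definition gives
\begin{equation}\label{eq:mass}
\sum_{u\in X,\,v\in Y}p_{uv}=T_{xy}M\cdot\E_{\mu_{\eps_{xy}}}\bigl[f_X(a)f_Y(b)\mathbf 1\{(a,b)\text{ is $\eps_{xy}$-antipodal}\}\bigr].
\end{equation}
In particular, a vertex of $V_x$ has at most $T_{xy}/w_x$ neighbors in $V_y$ in expectation.

\begin{lem}[Large sets are adjacent]\label{lem:large}
Let $\delta\in(0,1)$, and suppose that $T_{xy}\delta^{1/\eps_{xy}}\ge4\max\{w_x,w_y\}$ for every edge $xy$ of $P$. If $m$ is sufficiently large, then with probability $1-o(1)$ the following holds. For every edge $xy$ of $P$, any sets $X\subseteq V_x$ and $Y\subseteq V_y$ with $|X|\ge\delta|V_x|$ and $|Y|\ge\delta|V_y|$ are joined by an edge.
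\end{lem}
\begin{proof}
Choose $m$ so that $\exp(-\eps_{xy}m/3)\le\delta^{1/\eps_{xy}}/2$ for every edge $xy$. Fix an edge $xy$, and put $w=\max\{w_x,w_y\}$. By \eqref{eq:chernoff}, \eqref{eq:lower} and \eqref{eq:mass}, the expected number of edges between $X$ and $Y$ is at least $T_{xy}M\delta^{1/\eps_{xy}}/2\ge2wM$. So there is no such edge with probability at most $\exp(-2wM)$. A union bound over the at most $4^{wM}$ pairs $(X,Y)$, and then over the edges of $P$, completes the proof.
\end{proof}

Next we show that small sets span barely more edges than vertices. It is essential that the constants do not depend on $m$, since $m$ will be chosen after all the noise rates.

\begin{lem}[Small sets are sparse]\label{lem:small}
For every template $P$ and every $\gamma\in(0,1]$, there are $\sigma=\sigma(P,\gamma)>0$ and $\ell=\ell(P,\gamma)$ such that, for every fixed $m$, the following holds with probability $1-o(1)$. Every nonempty vertex set $U$ with $|U|\le\sigma M$ that spans no cycle of length at most $\ell$ satisfies
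\[
e(U)<(1+\gamma)|U|.
\]
\end{lem}
\begin{proof}
We may assume that $P$ has an edge. Let $\eps$ be its smallest noise rate and $w$ its smallest weight. A set $U$ of size $s\le wM$ has density at most $s/(wM)$ in every class, so \eqref{eq:upper} and \eqref{eq:mass} give
\[
\E[e(U)]\le\sum_{xy\in E(P)}T_{xy}M\Bigl(\frac{s}{wM}\Bigr)^{1+\eps}.
\]
Thus there is $\Lambda\ge1$, depending only on $P$, such that the sample has at most $\Lambda M$ vertices, every expected degree is at most $\Lambda$, and
\begin{equation}\label{eq:expected}
\E[e(U)]\le\Lambda s(s/M)^\eps\qquad\text{whenever }|U|=s\le wM.
\end{equation}
Set $\ell=\lceil4/(\eps\gamma)\rceil$, and choose $\sigma\in(0,w]$ so that
\begin{equation}\label{eq:sigma}
4\Lambda(3\Lambda/\gamma)^\gamma\sigma^{\eps\gamma/2}\le1/2.
\end{equation}

If a set violates the conclusion, then so does one of its connected components. A connected violating set of size $s$ contains a cycle, so $s>\ell$. It also contains a spanning tree and at least $\gamma s$ further edges. We take a union bound over these trees.

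There are at most $4^s$ isomorphism types of rooted trees with $s$ vertices. For each type, sum the product of the edge probabilities over all placements of its vertices. Summing over the leaves one at a time gives a factor of at most $\Lambda$ for each non-root vertex, and there are at most $\Lambda M$ choices for the root. So the expected number of $s$-vertex trees in the sample is at most $M(4\Lambda)^s$.

Condition on the presence of one such tree, with vertex set $U$ and $s\le\sigma M$, and put $h=\lceil\gamma s\rceil$. The other pairs remain independent. By \eqref{eq:expected}, the probability that at least $h$ of the other pairs in $U$ are edges is at most
\[
\frac{\bigl(\Lambda s(s/M)^\eps\bigr)^h}{h!}\le\Bigl(\frac{3\Lambda}{\gamma}(s/M)^\eps\Bigr)^h\le\Bigl(\frac{3\Lambda}{\gamma}(s/M)^\eps\Bigr)^{\gamma s}.
\]
The last step uses that the base is at most $1$, by \eqref{eq:sigma}. The failure probability is therefore at most
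\begin{align*}
\sum_{\ell<s\le\sigma M}M\Bigl(4\Lambda(3\Lambda/\gamma)^\gamma(s/M)^{\eps\gamma}\Bigr)^s
&\le\sum_{\ell<s\le\sigma M}M2^{-s}(s/M)^{\eps\gamma s/2}&&\text{by \eqref{eq:sigma}}\\
&\le\frac1M\sum_{s\ge1}2^{-s}s^2&&\text{since $\eps\gamma\ell/2\ge2$,}
\end{align*}
which tends to zero.
\end{proof}

We remove short cycles and vertices of large degree by the usual deletion argument~\cite{Erd59}.

\begin{lem}[Cleaning]\label{lem:clean}
Let $P$ have $p$ nodes, and fix $m$ and $g$. With probability at least $4/5-o(1)$, one can delete at most half of each class so that the remaining graph has girth greater than $g$ and, for all adjacent nodes $x,y$, each remaining vertex of $V_x$ has at most $20p^2T_{xy}/w_x$ neighbors in $V_y$.
\end{lem}
\begin{proof}
By Markov's inequality, a given vertex violates one of its degree bounds with probability at most $1/(20p)$. By Markov's inequality again and a union bound, with probability at least $4/5$ such vertices make up at most a quarter of every class. Since $p_{uv}=O(1/M)$, the expected number of cycles of length at most $g$ is $O(1)$. So with probability $1-o(1)$, these cycles cover at most a quarter of every class. Delete both kinds of vertices.
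\end{proof}

\paragraph{Choosing the scales.}
Fix $k$ and $d$, and set
\[
K=2^k,\qquad t=2^K+1,\qquad\delta=\frac1{2K},\qquad A=40dt^7.
\]
The template $P$ is the \emph{shift graph}. Its nodes are the pairs $(i,j)$ with $1\le i<j\le t$, and $(i,j)$ is adjacent to $(j,l)$ whenever $i<j<l$. The \emph{level} of $(i,j)$ is $i$. A node of level $i$ has weight $1/\Delta_i$. The edge between $(i,j)$ and $(j,l)$ has mass $1$ and noise rate $\eps_i$.

The numbers $\eps_i$ and $\Delta_i$ are defined recursively. Let $P_j$ be the template induced on the nodes of level at most $j$. Start with $\eps_1=1/4$, and for $j=1,\dots,t-1$ set
\begin{equation}\label{eq:params}
\begin{aligned}
\Delta_j&=\lceil4\delta^{-1/\eps_j}\rceil,\qquad&D_j&=20t^5\Delta_j,\qquad&\gamma_j&=\frac1{3D_j},\\
\sigma_j&=\min\{\sigma(P_j,\gamma_j),\eps_j\},\qquad&\eta_j&=\frac{\sigma_j}{16t^2},\qquad&\eps_{j+1}&=\frac{\eta_j}{3(A+1)D_j^2}.
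\end{aligned}
\end{equation}
This is well defined because $P_j$ depends only on $\eps_1,\dots,\eps_j$. The sequence $\eps_j$ is decreasing, so $\Delta_j$ and $D_j$ are nondecreasing. In particular, $P$ satisfies the hypothesis of Lemma~\ref{lem:large}.

Take $m$ large enough for Lemma~\ref{lem:large}, and let $g=\max_j\ell(P_j,\gamma_j)$. The part of the sample of $P$ on levels at most $j$ is a sample of $P_j$. So for large $M$, some outcome satisfies Lemma~\ref{lem:large}, Lemma~\ref{lem:clean}, and Lemma~\ref{lem:small} for every pair $(P_j,\gamma_j)$. Fix such an outcome, carry out the deletions, and direct each edge from the lower level to the higher level. Call the resulting acyclic digraph $\Gamma$, and let $L_j$ be its set of vertices of level $j$. It has the following properties.
\begin{enumerate}
\item[(a)] The out-neighbors of any one vertex all have the same level.
\item[(b)] Every vertex of $L_j$ has degree at most $D_j$, and $\Gamma$ has at most $20t^7M$ arcs.
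\item[(c)] Every nonempty $U\subseteq L_1\cup\dots\cup L_j$ with $|U|\le\sigma_jM$ satisfies $e(U)<(1+\gamma_j)|U|$.
\end{enumerate}
Property (a) holds because all arcs leaving $V_{(i,j)}$ end in $L_j$. For (b), the template has at most $t^2$ nodes, each with at most $t$ neighbors, and a class of level $j$ has at most $M/\Delta_j$ vertices. Property (c) follows from Lemma~\ref{lem:small} and the choice of $g$.

Let $G$ be the arc graph of $\Gamma$.

\begin{lem}\label{lem:chi}
The graph $G$ is triangle-free, and $\chi(G)>k$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:arc}, it suffices to show that $\chi(\Gamma)>K$. Suppose that $\Gamma$ has a proper $K$-coloring. At least half of each class $V_x$ survived the deletions, so some color occurs on at least $\delta|V_x|$ of its vertices. Assign such a color to $x$. By Lemma~\ref{lem:large}, this is a proper $K$-coloring of $P$. But $P$ is the arc graph of the transitive tournament on $t$ vertices, so Lemma~\ref{lem:arc} gives $t\le2^K$, a contradiction.
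\end{proof}

\paragraph{A coordinate cut colors most of a sparse subgraph.}
For the rest of this section, fix a subgraph $H$ of $G$ with at most $d|V(G)|$ edges. We identify each edge of $H$ with a directed path $u\to v\to w$ of $\Gamma$.

A coordinate gets this edge wrong when it fails to separate $v$ from $w$. The chance of this is governed by the noise rate at the level of $v$, but we record the error at $u$. The errors recorded at level $j$ are then controlled by $\eps_{j+1}$, which is small enough for property (c) to apply.

\begin{lem}\label{lem:coordinate}
There are a map $c\colon V(\Gamma)\to\{1,2\}$ and a set $\Phi\subseteq V(\Gamma)$ such that $|\Phi\cap L_j|\le A\eps_{j+1}M$ for every $j$, and $c(v)\ne c(w)$ for every edge $u\to v\to w$ of $H$ with $u\notin\Phi$.
\end{lem}
\begin{proof}
Choose a coordinate uniformly at random, and let $c(v)$ be one plus that coordinate of the label of $v$. Let $Z_j$ count the edges $u\to v\to w$ of $H$ with $u\in L_j$ and $c(v)=c(w)$.

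If $u\in L_j$, then $v$ has level at least $j+1$, so the labels of $v$ and $w$ agree in at most $2\eps_{j+1}m$ coordinates. Using (b), we get
\[
\E\Bigl[\sum_j\frac{Z_j}{\eps_{j+1}}\Bigr]\le2|E(H)|\le40dt^7M=AM.
\]
Fix a coordinate for which the sum is at most $AM$. Let $\Phi$ consist of the first vertices $u$ of all the edges counted by the $Z_j$.
\end{proof}

\paragraph{Enclosing the errors.}
We now enlarge $\Phi$ to a set that can be recolored without disturbing the rest of the coloring.

\begin{lem}\label{lem:closure}
There is a set $W$ with $\Phi\subseteq W\subseteq V(\Gamma)$ such that:
\begin{enumerate}
\item[(W1)] every in-neighbor of a vertex of $W$ is in $W$;
\item[(W2)] if a vertex has at least two out-neighbors in $W$, then all its out-neighbors are in $W$;
\item[(W3)] $D_j|W\cap L_j|\le\eta_jM$ for every $j$.
\end{enumerate}
\end{lem}
\begin{proof}
We construct $W_j=W\cap L_j$ for $j=t-1,\dots,1$, in this order. Let $S_j$ consist of $\Phi\cap L_j$ and all vertices of $L_j$ with an out-neighbor in $\bigcup_{l>j}W_l$. Starting from $S_j$, repeat the following step for as long as possible: choose a vertex $u$ with at least two out-neighbors in the current set and at least one outside it, and add all out-neighbors of $u$. By (a), the current set stays inside $L_j$. Let $W_j$ be the final set.

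The definition of $S_j$ gives (W1). The stopping rule and (a) give (W2). We prove (W3) by downward induction on $j$.

For $l>j$ we have $\eta_l\le\eps_{j+1}/t$. So Lemma~\ref{lem:coordinate}, property (b) and the induction hypothesis show that $s=|S_j|$ satisfies
\[
s\le A\eps_{j+1}M+\sum_{l>j}D_l|W_l|\le(A+1)\eps_{j+1}M.
\]
By the choice of $\eps_{j+1}$ in \eqref{eq:params}, it follows that
\begin{equation}\label{eq:seed}
3D_j^2s\le\eta_jM.
\end{equation}
If $s=0$, then $W_j$ is empty. Otherwise, we claim that the process makes fewer than $2s$ steps.

Suppose it makes at least $2s$ steps. Let $U$ consist of the current set after $2s$ steps together with the $2s$ chosen vertices $u$. The chosen vertices are distinct and have level less than $j$, so each has degree at most $D_j$. By \eqref{eq:seed},
\[
|U|\le s+2s(D_j+1)\le3D_js\le\sigma_jM.
\]
Now build $U$ from $S_j$ one step at a time. A step that adds $h$ new out-neighbors contributes $h+1$ vertices, including $u$, and at least $h+2$ arcs leaving $u$. Hence
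\[
e(U)-|U|\ge-s+2s=s\ge\frac{|U|}{3D_j}=\gamma_j|U|.
\]
This contradicts (c), and proves the claim. Therefore $|W_j|\le s+2sD_j\le3D_js$, and (W3) follows from \eqref{eq:seed}.
\end{proof}

\begin{lem}\label{lem:Wsparse}
Every nonempty $U\subseteq W$ satisfies $e(U)<\bigl(1+\frac1{8t}\bigr)|U|$.
\end{lem}
\begin{proof}
Put $\sigma_0=\infty$, and let $j\in\{0,\dots,t-1\}$ be the largest index with $|U|\le\sigma_jM$.

First consider the arcs in $U$ with both ends of level at most $j$. There are none if $j=0$. Otherwise, by (c), their number is at most $(1+\gamma_j)|U|<(1+\frac1{16t})|U|$.

Every other arc in $U$ has an end in $W\cap L_l$ for some $l>j$. For each such $l$, we have $\sigma_lM<|U|$ by the choice of $j$. By (b) and (W3), the number of these arcs is at most
\[
\sum_{l>j}\eta_lM=\sum_{l>j}\frac{\sigma_lM}{16t^2}\le\frac{|U|}{16t}.
\]
Adding the two bounds gives the lemma.
\end{proof}

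\paragraph{Repairing the errors with a third color.}
Call a vertex of $W$ \emph{inner} if all its out-neighbors lie in $W$. We will give color $3$ to the arcs that leave $W$, so we need a coloring of $\Gamma[W]$ that avoids this color at their tails.

\begin{lem}\label{lem:phi}
There is a proper coloring $\varphi\colon W\to\{1,2,3\}$ of $\Gamma[W]$ in which only inner vertices receive color $3$.
\end{lem}
\begin{proof}
It suffices to show that for every nonempty $U\subseteq W$, the digraph $\Gamma[U]$ has a vertex of degree at most $1$, or a vertex of degree $2$ that is inner (with respect to $W$). Indeed, such a vertex has more allowed colors than neighbors, so we can remove it, color the rest by induction, and color it last.

Suppose that $U$ has no such vertex. In the rest of the proof, degrees are taken in $\Gamma[U]$. All degrees are at least $2$. Let $B$ be the set of vertices of degree at least $3$, and put
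\[
X=\sum_{v\in U}(\deg v-2)=2(e(U)-|U|).
\]
Then $|B|\le X$ and $\sum_{v\in B}\deg v\le3X$.

A vertex of degree $2$ is not inner, so by (W2) it has at most one out-neighbor in $U$. It therefore has an in-neighbor in $U$. From each vertex of $U\setminus B$, walk backwards along arcs of $\Gamma[U]$ until the walk first reaches $B$. The level decreases at each step, so this happens within $t$ steps. All vertices of the walk before the last have degree $2$, so its last arc and its length determine its starting vertex. Thus $|U\setminus B|\le t\sum_{v\in B}\deg v$, and
\[
|U|\le(3t+1)X\le8t\,(e(U)-|U|).
\]
This contradicts Lemma~\ref{lem:Wsparse}.
\end{proof}

We can now combine the two colorings.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:chi}, the graph $G$ is triangle-free and $\chi(G)>k$. Let $H$ be a subgraph with at most $d|V(G)|$ edges, and take $c$, $\Phi$, $W$ and $\varphi$ from Lemmas~\ref{lem:coordinate}, \ref{lem:closure} and~\ref{lem:phi}. By (W1), no arc enters $W$ from outside. So the following rule colors every arc $uv$ of $\Gamma$:
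\[
\psi(uv)=\begin{cases}
\varphi(v)&\text{if }u,v\in W,\\
3&\text{if }u\in W\text{ and }v\notin W,\\
c(v)&\text{if }u,v\notin W.
\end{cases}
\]
Consider an edge $u\to v\to w$ of $H$. By (W1), the vertices of this path that lie in $W$ form an initial segment. This leaves four cases.
\begin{itemize}
\item If $u,v,w\in W$, the two arcs have colors $\varphi(v)$ and $\varphi(w)$. These differ because $\varphi$ is proper.
\item If only $u$ and $v$ are in $W$, the colors are $\varphi(v)$ and $3$. These differ because $v$ is not inner.
\item If only $u$ is in $W$, the colors are $3$ and $c(w)\in\{1,2\}$.
\item If none of them is in $W$, the colors are $c(v)$ and $c(w)$. These differ because $u\notin\Phi$.
\end{itemize}
Hence $\psi$ is a proper $3$-coloring of $H$. Finally, every $d$-degenerate subgraph of $G$ has at most $d|V(G)|$ edges.
\end{proof}

\section{Proof of Theorem~\ref{thm:ratio}}

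We first recall the statement.

\begin{thmtwo}
For all positive integers $k$, $d$ and $g$, there is a graph $G$ of girth greater than $g$ with $\alpha(G)\le |V(G)|/k$ that has the following properties. Every subgraph with at most $d|V(G)|$ edges is $5$-colorable, and every $d$-degenerate subgraph $H$ satisfies $\chi_f(H)\le 2+1/d$.
\end{thmtwo}

This time $G$ is the cleaned sample itself, and the template is a complete graph with equal weights. We again color a sparse subgraph by a coordinate cut, and we spend three new colors on the errors. The parameters below replace those of Section~\ref{sec:main}.

\paragraph{Choosing the scales.}
Set $t=4k$ and $\delta=1/t$. Let $P$ be the complete graph on $\{1,\dots,t\}$, with all weights equal to $1$. For $i<j$, the edge $ij$ has noise rate $\eps_i$ and mass $\Delta_i$. We say that this edge, and every sampled edge between $V_i$ and $V_j$, has \emph{type $i$}. Let $P_i$ be the template with all $t$ nodes and only the edges of type at most $i$. Start with $\eps_1=1/(8d^2)$, and for $i=1,\dots,t-1$ set
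\[
\Delta_i=\lceil4\delta^{-1/\eps_i}\rceil,\qquad D_i=20t^2\Delta_i,\qquad\sigma_i=\min\{\sigma(P_i,1/4),\eps_i\},\qquad\eps_{i+1}=\frac{\sigma_i}{8dt^3D_i}.
\]
As before, $P_i$ depends only on $\eps_1,\dots,\eps_i$, and the noise rates decrease. Increasing $g$ if necessary, assume that $g\ge\ell(P_i,1/4)$ for all $i$.

Choose $m$ and then $M$ sufficiently large. The sampled edges of type at most $i$ form a sample of $P_i$. Lemmas~\ref{lem:large}, \ref{lem:small} and~\ref{lem:clean} therefore give a graph $G$ of girth greater than $g$, with $tM/2\le|V(G)|\le tM$, that has the following properties. Here $V_i$ denotes what remains of the $i$th class.
\begin{enumerate}
\item[(i)] Any two sets of size at least $\delta M$ that lie in different classes are joined by an edge.
\item[(ii)] For $i<j$, every vertex of $V_j$ has at most $D_i$ neighbors in $V_i$.
\item[(iii)] Every nonempty $U$ with $|U|\le\sigma_iM$ spans fewer than $\frac54|U|$ edges of type at most $i$.
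\end{enumerate}

The next lemma plays the role of Lemma~\ref{lem:Wsparse}.

\begin{lem}\label{lem:S}
If $S\subseteq V(G)$ satisfies $|S\cap V_i|\le2dt\eps_iM$ for every $i$, then $G[S]$ is $3$-colorable.
\end{lem}
\begin{proof}
Every edge of type $l$ joins $V_l$ to a class $V_j$ with $j>l$. By (ii), the number of edges of type $l$ in $G[S]$ is at most
\begin{equation}\label{eq:typel}
D_l\sum_{j>l}|S\cap V_j|\le2dt^2D_l\eps_{l+1}M=\frac{\sigma_lM}{4t}.
\end{equation}
Let $U\subseteq S$ be nonempty. Put $\sigma_0=\infty$, and let $i\in\{0,\dots,t-1\}$ be the largest index with $|U|\le\sigma_iM$. The set $U$ spans fewer than $\frac54|U|$ edges of type at most $i$, trivially if $i=0$ and by (iii) otherwise. By \eqref{eq:typel} and the choice of $i$, it spans at most $|U|/(4t)$ edges of each type $l>i$. Hence $e(U)<\frac32|U|$, and $G[U]$ has a vertex of degree at most $2$. So $G[S]$ is $2$-degenerate, and therefore $3$-colorable.
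\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
The girth bound holds by construction. We check the other three properties.

\paragraph{Independence number.}
By (i), an independent set has $\delta M$ or more vertices in at most one class. Therefore $\alpha(G)\le M+t\delta M=2M$. Since $|V(G)|\ge tM/2=2kM$, this is at most $|V(G)|/k$.

\paragraph{Subgraphs with few edges.}
Let $H$ have at most $d|V(G)|\le dtM$ edges. Choose a coordinate uniformly at random, and let $Z_i$ count the edges of $H$ of type $i$ whose ends have labels that agree in this coordinate. Each edge of type $i$ is counted with probability at most $2\eps_i$, so
\[
\E\Bigl[\sum_i\frac{Z_i}{\eps_i}\Bigr]\le2dtM.
\]
Fix a coordinate for which the sum is at most $2dtM$. For every counted edge of type $i$, put its end in $V_i$ into a set $S$. Then $|S\cap V_i|\le2dt\eps_iM$ for every $i$, so $G[S]$ is $3$-colorable by Lemma~\ref{lem:S}. The chosen coordinate properly $2$-colors $H-S$. Using disjoint sets of colors gives $\chi(H)\le5$.

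\paragraph{Fractional chromatic number.}
Let $H$ be a $d$-degenerate subgraph, and order its vertices so that each has at most $d$ earlier neighbors. Choose a coordinate and a bit $\beta$ independently and uniformly at random. Let $I$ be the set of vertices $v$ of $H$ such that, in the chosen coordinate, the label of $v$ equals $\beta$ and differs from the labels of all earlier neighbors of $v$. Then $I$ is independent in $H$.

The labels of adjacent vertices agree in at most $2\eps_1m$ coordinates, so every vertex $v$ of $H$ satisfies
\[
\Pr[v\in I]\ge\frac{1-2d\eps_1}{2}=\frac{4d-1}{8d}.
\]
Multiplying the distribution of $I$ by $8d/(4d-1)$ gives a fractional coloring of $H$. Hence $\chi_f(H)\le8d/(4d-1)\le2+1/d$.
\end{proof}

\end{document}
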